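\documentclass[11pt]{article}
\usepackage[textwidth=5.5in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pln}[theorem]{}
\newtheorem*{nt}{Notes}
\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Mrat}{\mathcal{M}_{\mathrm{rat}}}
\newcommand{\Mhom}{\mathcal{M}_{\mathrm{hom}(l)}}
\newcommand{\Mnum}{\mathcal{M}_{\mathrm{num}}}

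\begin{document}

\title{Motivic complexes over finite fields:\\ a short proof of the existence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milne and Ramachandran showed that a finite field has a good triangulated
category of motives exactly when the Tate conjecture is true and rational
equivalence agrees with numerical equivalence. We give a shorter proof, in
which the main tool is the localization of modules over a polynomial ring in
Frobenius. It covers singular and open varieties and all the realizations. We
also obtain their description of the correspondences at the generic point
directly.
\end{abstract}

\tableofcontents

\subsubsection*{Introduction}

Two conjectures govern algebraic cycles over a finite field: that of Tate, and
that of Beilinson, according to which rational and numerical equivalence agree
with $\Q$-coefficients. Milne and Ramachandran (2009, Theorems 4.2 and 5.3;
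cited as MR) proved that the two together are necessary and sufficient for the
existence of a triangulated category of motives with the expected
$t$-structure. We reprove both halves, with all their parts (Theorems \ref{nec}
and \ref{suf}).

For necessity, MR deduce the Tate conjecture from a comparison of fundamental
groups. They pass from it to the Lefschetz standard conjecture, split the
complex of a variety by Deligne's decomposition theorem, and finish with
Geisser's theorem on higher $K$-groups. We replace this chain by one step.
Localizing the long exact sequences of the truncations at a weight shows that
Frobenius acts trivially on $\Hom(\one,N[n])$ for $N$ in the heart, and so only
the trivial summands of $N$ contribute. Both conjectures then follow by
counting dimensions.

For sufficiency, the work lies in the passage to arbitrary varieties. MR
outline a construction in stages from simplicial resolutions, leave its
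functoriality and its independence of choices to the reader, and afterwards
compare it with $l$-adic cohomology. We keep the resolutions but reverse the
order. The same localization identifies the $l$-adic complex with the
realization of an explicit complex of motives. Since realization is faithful,
every identity that the construction requires is then inherited from
cohomology.

There is another known route to sufficiency. Under the two conjectures,
Voevodsky's category with $\Q$-coefficients is semisimple (see Kahn 2005 and
Kelly 2016), and one can invoke its realization functors (Ivorra 2007; Milne
and Ramachandran 2013). This places the difficulty in the construction of that
category, the computation of its Hom groups, and the construction of its
realizations. We use none of these, and we quote no result of MR. The results
that we do quote are collected in \ref{facts}, \ref{residue}, and
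\ref{descent}.

\subsubsection*{Notations}

The ground field is $k=\mathbb{F}_q$ with $q=p^a$. Varieties are reduced,
separated, and of finite type over $k$. The prime $l$ may equal $p$. For $X$
smooth and projective, $H_l^i(X)$ is $H^i_{\mathrm{et}}(X_{\bar k},\Q_l)$ if
$l\neq p$, and is crystalline cohomology with coefficients in $B=W(k)[1/p]$ if
$l=p$.

We write $\Mrat$, $\Mhom$, $\Mnum$ for the categories of pure motives with
$\Q$-coefficients, and $hX$ for the (contravariant) motive of $X$. Frobenius
is a tensor automorphism $\varpi$ of the identity functor of each, and it acts
on $\one(j)$ as $q^{-j}$.

The \emph{Tate conjecture} asserts that, for some $l$, algebraic classes span
the Frobenius invariants in $H_l^{2j}(X)(j)$ over $\Q_l$ for all smooth
projective $X$ and all $j$ (for $l=p$, the invariants of the semilinear
Frobenius $F$). The \emph{full Tate conjecture} asserts that the order of the
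pole of $Z(X,t)$ at $q^{-j}$ is always $\dim Z^j_{\mathrm{num}}(X)_\Q$.

A \emph{Weil number} of weight $w$ is an algebraic number, integral over
$\mathbb{Z}[1/q]$, whose complex conjugates all have absolute value $q^{w/2}$.
The Weil numbers are the characters of a group $P$ of multiplicative type over
$\Q$, which has a tautological rational point $\alpha\mapsto\alpha$. The action
of this point is the \emph{Frobenius} of any tannakian category with
fundamental group $P$.

\section{Frobenius on pure motives}

\begin{pln}\label{facts}
We use the following classical results, in which $X$ is smooth and projective.
\begin{enumerate}
\item The characteristic polynomial of $\varpi$ on $H^i_l(X)$ lies in
$\mathbb{Z}[T]$ and is independent of $l$, and its roots have weight $i$
(Deligne 1974a; Katz and Messing 1974). Hence $hX=\bigoplus_i h^iX$ in $\Mhom$
and in $\Mnum$. As usual, we use this grading to change the signs in the
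commutativity constraints of these two categories.

\item The category $\Mnum$ is abelian and semisimple (Jannsen 1992).

\item An integral Weil number of weight $1$ is an eigenvalue of $\varpi$ on
$H^1_l(A)$ for some abelian variety $A$ over $k$ (Honda 1968).

\item Let $K_n(X)^{(j)}\subset K_n(X)_\Q$ be the Adams eigenspace of weight
$j$. Then $K_0(X)^{(j)}\simeq CH^j(X)_\Q$, and $K_n(k)_\Q=0$ for $n\ne0$
(Quillen 1972). The Frobenius of $X$ acts on $K_n(X)^{(j)}$ as $q^j$ (Hiller
1981). Correspondences act on these groups, giving an additive functor $K_n$
on $\Mrat$ with $K_n(hX(j))=K_n(X)^{(j)}$ (Soul\'e 1984, 1985).
\end{enumerate}
\end{pln}

\begin{pln}\label{loc}
For a $\Q[T]$-module $N$ and an integer $w$, let $N_w$ be the module obtained
by inverting all polynomials that have no complex root of absolute value
$q^{w/2}$. The functor $N\mapsto N_w$ is exact. Call $N$ \emph{pure of weight}
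$w$ if it is killed by a nonzero polynomial whose roots all have absolute value
$q^{w/2}$. In that case $N_w=N$, and $N_{w'}=0$ for $w'\neq w$.
\end{pln}

\begin{lemma}\label{honda}
Every integral Weil number is an eigenvalue of $\varpi$ on $H_l^*(Y)$ for some
smooth projective $Y$. Hence every Weil number occurs in some $H_l^*(Y)(j)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be integral of weight $w$. If $w=0$, it is a root of unity, and we
take for $Y$ the spectrum of a finite extension of $k$. Otherwise $w>0$ and
$\alpha^{1/w}$ occurs in some $H^1_l(A)$, so $\alpha$ occurs in $H_l^w(A^w)$.
\end{proof}

\begin{lemma}\label{tann}
Let $\cM$ be a tannakian category over $\Q$, let $\varpi$ be a tensor
automorphism of its identity functor, and let $\omega$ be a fibre functor over
an algebraically closed field $\Omega$. Then $\cM$ has fundamental group $P$
and Frobenius $\varpi$ if and only if
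\begin{enumerate}
\item the maps $\omega(\varpi_M)$ are diagonalizable, and their eigenvalues, as
$M$ varies, are exactly the Weil numbers; and
\item $\Hom(M,N)\otimes\Omega\to\Hom_\varpi(\omega M,\omega N)$ is bijective
for all $M$ and $N$.
\end{enumerate}
In this case $\cM$ is semisimple, and each object has a decomposition
\begin{equation}\label{split}
M\approx\one^m\oplus M',\qquad \varpi-1\text{ invertible on }M'.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi=\underline{\Aut}^\otimes(\omega)$. In any tannakian category,
$\Hom(M,N)\otimes\Omega=\Hom_\Pi(\omega M,\omega N)$, and $\Pi$ acts
faithfully on the family of all $\omega M$ (Deligne 1990). A representation of
$P_\Omega$ is a vector space graded by the Weil numbers, so the conditions are
necessary.

Conversely, (b) shows that a point $g$ of $\Pi$ commutes with every linear map
from the $\alpha$-eigenspace of $\omega M$ to that of $\omega N$ (extended by
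zero). It therefore acts on all these eigenspaces by a single scalar
$g(\alpha)$, which is multiplicative in $\alpha$. By (a), this identifies $\Pi$
with $P_\Omega$. So the fundamental group is of multiplicative type, and
$\chi\mapsto\chi(\varpi)$ identifies its characters with the Weil numbers. The
identification respects the Galois actions because $\varpi$ is a rational
point.

By (a) and (b), each functor $\Hom(M,-)$ is exact, and so $\cM$ is semisimple.
On a simple object $S$, the endomorphism $\varpi-1$ is invertible or zero. If
it is zero, then $\Hom(\one,S)\neq0$ by (b), and so $S\approx\one$. This gives
(\ref{split}).
\end{proof}

\begin{proposition}\label{pure}
Assume the conjectures of Tate and Beilinson. Then $\Mnum$ is a tannakian
category with fundamental group $P$ and Frobenius $\varpi$. For every $l$, the
functor $H_l$ is faithful and exact on it, and identifies
$\Hom(M,N)\otimes\Q_l$ with the space of maps of Galois modules (of
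$F$-isocrystals if $l=p$) from $H_lM$ to $H_lN$.
\end{proposition}

\begin{proof}
All the equivalence relations agree, so each $H_l$ is a faithful tensor functor
on $\Mnum$. It is exact by \ref{facts}(b). If $S$ is simple and $\varpi_S=1$,
then $H_lS$ has nonzero Frobenius invariants (by Galois descent if $l=p$). The
Tate conjecture gives $\Hom(\one,S)\neq0$, and so $S\approx\one$. Thus
(\ref{split}) holds in $\Mnum$, and applying it to $M^\vee\otimes N$ gives the
assertion about $\Hom(M,N)$ for every $l$. In particular, \ref{tann}(b) holds.
For $S$ simple, $\Q[\varpi_S]$ is a field, and so $\varpi_S$ is diagonalizable.
Together with \ref{honda}, this proves \ref{tann}(a).
\end{proof}

\begin{nt}
The content of this section is well known; see Milne 1994, \S2, and MR, \S2.
The extraction of a root in \ref{honda} is taken from there.
\end{nt}

\section{Necessity of the conjectures}

\begin{pln}\label{defs}
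The following definitions are those of MR, \S4. A \emph{triangulated motivic
category} consists of a rigid tensor triangulated category $\cD$, an additive
functor $R\colon\Mrat\to\cD$, and isomorphisms
\begin{equation}\label{K}
K_{2j-i}(X)^{(j)}\simeq\Hom_\cD(\one,R(hX)(j)[i])
\end{equation}
for $X$ smooth projective and $i,j\in\mathbb{Z}$. These must commute with
correspondences, and must send $1$ to $1$ for a point and $i=j=0$. A (bounded)
$t$-structure on $\cD$ with heart $\cM$ is \emph{admissible} if
\begin{enumerate}
\item for every $l$, the functor $M\mapsto\bigoplus_iH^i(RM)$ induces a fully
faithful functor $\bar R\colon\Mhom\to\cM$;
\item $H^i(R(hX))=\bar R(h^iX)$;
\item $\cD^{\le0}$ and $\cD^{\ge0}$ are tensor subcategories, exchanged by
duality;
\item $\bar R$ is a tensor functor.
\end{enumerate}
The twist $(j)$ on $\cD$ is the tensor product with $\bar R(\one(j))$.
\end{pln}

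\begin{theorem}[MR, 4.2]\label{nec}
Let $\cD$ be a triangulated motivic category with an admissible $t$-structure.
Suppose that its heart $\cM$ is tannakian with fundamental group $P$, and that
$\bar R$ respects Frobenius. Then
\begin{enumerate}
\item the full Tate conjecture is true over $k$;
\item $\bar R\colon\Mhom\to\cM$ is an equivalence for every $l$;
\item rational and numerical equivalence agree with $\Q$-coefficients;
\item $\Hom_\cD(M,N[n])=0$ whenever $M,N\in\cM$ and $n\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (b). Let $S$ be a simple object of $\cM$, and let $\alpha$ be an
eigenvalue of $\varpi_S$. By \ref{honda}, $\alpha$ is a root of the minimal
polynomial of $\varpi_M$ for some $M$ in $\Mhom$. The faithful functor $\bar R$
preserves this polynomial, and so $\Hom(S,\bar RM)\neq0$ by \ref{tann}. Hence
$S$ is the image of an idempotent of $\bar RM$, and this idempotent comes from
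$M$. As $\cM$ is semisimple, (b) follows.

Now fix $X$, $s$, and $j$, and put $C=R(hX)(j)$ and $N=H^s(C)=\bar R(h^sX(j))$.
Let $T$ act on $C$ through the Frobenius of $X$. It then acts on $N$ as
$q^j\varpi_N$. On applying $\Hom(\one,-)$ to the triangles
\[
\tau_{\le r-1}C\to\tau_{\le r}C\to H^r(C)[-r]\to
\]
we get long exact sequences of $\Q[T]$-modules. The terms that come from
$H^r(C)$ are pure of weight $r$, by \ref{facts}(a). Localizing at the weight
$s$ therefore leaves
\begin{equation}\label{key}
\Hom(\one,N[n])\simeq\Hom(\one,C[n+s])_s\simeq\bigl(K_{2j-s-n}(X)^{(j)}\bigr)_s .
\end{equation}
On the right, $T$ acts as $q^j$. Hence $\varpi_N$ acts as the identity on the
left. If we write $N\approx\one^m\oplus N'$ as in (\ref{split}), then $N'$
contributes nothing, and
\begin{equation}\label{count}
\Hom(\one,N[n])\approx\Hom(\one,\one[n])^m\simeq\bigl(K_{-n}(k)^{(0)}\bigr)^m=
\begin{cases}\Q^m&\text{if }n=0,\\0&\text{if }n\neq0.\end{cases}
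\end{equation}
By (b), every object of $\cM$ is a sum of direct summands of such objects $N$.
Since $\Hom(M_1,M_2[n])\simeq\Hom(\one,M_1^\vee\otimes M_2[n])$, this proves
(d).

Finally, take $s=2j$ and $n=0$. Then (\ref{key}) and (\ref{count}) say that
$\dim CH^j(X)_\Q=m$. By (b), we have $h^{2j}X(j)\approx\one^m\oplus M'$ in
$\Mhom$, with $\varpi-1$ invertible on $M'$. Passing to $\Mnum$, we find that
$\dim Z^j_{\mathrm{num}}(X)_\Q\geq m$. The surjection
$CH^j(X)_\Q\to Z^j_{\mathrm{num}}(X)_\Q$ is therefore bijective, which is (c).
Applying $H_l$ instead, we find that $q^j$ has multiplicity $m$ as a root of
the characteristic polynomial of $\varpi$ on $H_l^{2j}(X)$. This multiplicity
is the order of the pole of $Z(X,t)$ at $q^{-j}$, and so (a) holds.
\end{proof}

\begin{nt}
The idea of playing the eigenvalues of Frobenius on a motive against its action
on $K$-groups is due to Soul\'e (1984). It is used by Geisser (1998), and by MR
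after they have split $C$. The point here is that no splitting is needed.
\end{nt}

\section{The motivic complex of a resolution}

From now on we assume the conjectures of Tate and Beilinson, and we write
$\cM=\Mnum$ and $\cD=D^b(\cM)$. Because $\cM$ is semisimple, $\cD$ is the
category of finitely graded objects of $\cM$. It is a rigid tensor triangulated
category, with the Koszul sign rule. We define $R\colon\Mrat\to\cD$ by placing
the part of weight $i$ of a motive in degree $i$. Thus
$R(hX)=\bigoplus_ih^iX[-i]$.

\subsection*{Review of the $l$-adic complexes}

\begin{pln}\label{Dl}
For $l\neq p$, let $\Lambda_l=\Q_l[T]$, with $T$ acting on Galois modules as
the geometric Frobenius. Let $\Lambda_p$ be the twisted polynomial ring
$B_\sigma[F]$, and let $T$ be its central element $F^a$. In both cases
$N\mapsto N_w$ is an exact functor on $\Lambda_l$-modules.

Let $\cD_l\subset D(\Lambda_l)$ consist of the complexes whose total cohomology
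is a finite-dimensional continuous Galois representation (an $F$-isocrystal if
$l=p$). We give it the standard $t$-structure.\footnote{For $l\ne p$, this is
the usual category $D^b_c(k,\Q_l)$. Indeed, retaining only the action of
Frobenius is an equivalence on the hearts, and on both sides the Ext groups are
computed by the two-term complex $\varpi-1$ on the space of linear maps.}
A variety $V$ defines an object $R\Gamma_l(V)$ of $\cD_l$, namely
$R\Gamma(V_{\bar k},\Q_l)$ or the complex of rigid cohomology. The
\emph{absolute} $l$-adic cohomology groups of $V$ are the groups
$\Hom_{\cD_l}(\one,R\Gamma_l(V)(j)[i])$.

Applying $H_l$ to each term of a complex gives a $t$-exact functor
$R_l\colon\cD\to\cD_l$. A morphism in $\cD$ is determined by its effect on
cohomology objects, and so \emph{$R_l$ is faithful and reflects isomorphisms}.
\end{pln}

\begin{pln}\label{residue}
A \emph{pair} $(X,D)$ is a smooth projective variety with a strict normal
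crossing divisor. A morphism $(X,D)\to(X',D')$ is a morphism $X\to X'$ that
carries $X\smallsetminus D$ into $X'\smallsetminus D'$. We number the
components $D_s$ of $D$, and put $D_I=\bigcap_{s\in I}D_s$ and $D_\emptyset=X$.

A pair defines a complex $C=C_l(X,D)$ of $\Lambda_l$-modules in degrees
$\geq0$, with a finite increasing filtration $\Fil_b$. For $l\neq p$, it is
$R\Gamma(X_{\bar k},R\iota_*\Q_l)$, filtered by the truncations
$\tau_{\le b}R\iota_*\Q_l$, where $\iota$ is the inclusion of
$X\smallsetminus D$. For $l=p$, it is $R\Gamma(X,W\Omega_X^\bullet(\log D))_\Q$,
filtered by the number of logarithmic poles. We use Godement resolutions, so
that $C$ is a contravariant functor to filtered complexes. There are residue
isomorphisms
\begin{equation}\label{res}
H^i(\gr_bC)\simeq\bigoplus\nolimits_{|I|=b}H_l^{i-b}(D_I)(-b).
\end{equation}
Their inverses are given locally by multiplication by
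$\bigwedge_{s\in I}d\log x_s$, where $x_s$ is an equation for $D_s$ and $d\log$
means the Kummer class if $l\ne p$. The boundary map
$H^i(\gr_bC)\to H^{i+1}(\gr_{b-1}C)$ corresponds to the alternating sum of the
Gysin maps of the inclusions $D_I\subset D_{I\smallsetminus\{s\}}$. (A sign
depending only on $l,i,b$ can be absorbed into (\ref{res}), and so we may take
the sum to be the same for all $l$.) This is the standard description of the
first page of the weight spectral sequence. See Deligne 1971, 3.2, and Jannsen
2010, \S2, and, for $l=p$, Mokrane 1993 and Nakkajima 2005.
\end{pln}

\begin{pln}\label{descent}
A \emph{resolution} $\rho$ of a variety $V$ is a split simplicial pair
$(X_\bullet,D_\bullet)$, augmented to a compactification of $V$, such that
$X_\bullet\smallsetminus D_\bullet$ is a proper hypercovering of $V$.
\begin{enumerate}
\item Every variety has a resolution. Given $f\colon V\to V'$ and resolutions
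$\rho$ of $V$ and $\rho'$ of $V'$, there is a resolution $\rho''$ of $V$ with
morphisms $u\colon\rho''\to\rho$ over $\mathrm{id}_V$ and
$v\colon\rho''\to\rho'$ over $f$ (de Jong 1996, 4.1, with Deligne 1974b, 6.2;
see also Nakkajima 2012).

\item There are isomorphisms $R\Gamma_l(V)\simeq\Tot C_l(X_\bullet,D_\bullet)$
in $\cD_l$, natural in $(V,\rho)$. This is cohomological descent (Saint-Donat
1972; Tsuzuki 2003), combined for $l=p$ with the comparison of rigid and
logarithmic de Rham--Witt cohomology (Nakkajima 2012).
\end{enumerate}
\end{pln}

\subsection*{The Gysin complex}

For a pair $(X,D)$, define objects of $\cM$ by
\[
G^i(X,D)=\bigoplus\nolimits_Ih^{i-|I|}(D_I)(-|I|),
\]
and let $d\colon G^i\to G^{i+1}$ be the alternating sum of the Gysin maps. For
a morphism $f\colon(X,D)\to(X',D')$, write $f^*D'_t=\sum_sm_{st}D_s$. Let
$G(f)\colon G(X',D')\to G(X,D)$ be the map whose component from $D'_J$ to $D_I$
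is
\[
\det(m_{st})_{s\in I,\,t\in J}\cdot(f|D_I)^*
\]
if $|I|=|J|$, and is zero otherwise. This makes sense: if the determinant is
nonzero, then each $t\in J$ has an $s\in I$ with $m_{st}\neq0$, and so
$f(D_I)\subset D'_J$.

\begin{proposition}\label{formal}
These formulas define a contravariant functor $G$ from pairs to complexes in
$\cM$. For every $l$, the functors $H_l\circ G$ and $C_l$ are joined by a chain
of natural quasi-isomorphisms of complexes in degrees $\geq0$.
\end{proposition}

\begin{proof}
Let $E$ be the complex with terms $E^i=\bigoplus_bH^i(\gr_bC)$ and with the
boundary maps as differential. It is a functor of the pair, and \ref{residue}
identifies it with $H_l(G(X,D))$. Locally $f^*x'_t$ is a unit times
$\prod_sx_s^{m_{st}}$, and so
\[
f^*d\log x'_t\equiv\sum\nolimits_sm_{st}\,d\log x_s\pmod{\Fil_0}.
\]
Taking exterior products, we see that $f$ acts on $E$ as $H_l(G(f))$. Since
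$H_l$ is faithful, it follows that $d^2=0$, that $G(f)$ is a map of complexes,
and that $G$ is a functor.

By (\ref{res}), the module $H^i(\gr_bC)$ is pure of weight $i+b$. This has two
consequences. First, $H^i(C)$ is a finite extension of pure modules, and so
$C\to\prod_wC_w$ is a quasi-isomorphism by \ref{loc}. Second, $\gr_bC_w$ has
cohomology only in degree $w-b$, and $E_w^i=H^i(\gr_{w-i}C_w)$. Define a
subcomplex $Z_w$ of $C_w$ by
\[
Z_w^i=\{x\in\Fil_{w-i}C^i_w\mid dx\in\Fil_{w-i-1}C_w^{i+1}\}.
\]
Sending $x$ to its class gives a map of complexes $Z_w\to E_w$. Give $Z_w$ the
filtration induced from $C_w$, and let $\Fil_bE_w$ be the part of $E_w$ in
degrees $\geq w-b$. On $\gr_b$, the maps $C_w\leftarrow Z_w\to E_w$ become
\[
\gr_bC_w\longleftarrow\tau_{\le w-b}\gr_bC_w\longrightarrow
H^{w-b}(\gr_bC_w)[b-w],
\]
and these are quasi-isomorphisms. As the filtrations are finite, we obtain the
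required chain
\[
C\longrightarrow\prod\nolimits_wC_w\longleftarrow\prod\nolimits_wZ_w
\longrightarrow\prod\nolimits_wE_w=E.\qedhere
\]
\end{proof}

For a resolution $\rho=(X_\bullet,D_\bullet)$ of $V$, put
$G(\rho)=\Tot G(X_\bullet,D_\bullet)$. This is a complex in $\cM$, because the
double complex lies in the first quadrant.

\begin{corollary}\label{theta}
The complex $G(\rho)$ has bounded cohomology, and so defines an object of
$\cD$. For every $l$ there are isomorphisms
$\theta_\rho\colon R_lG(\rho)\to R\Gamma_l(V)$, natural in $(V,\rho)$.
\end{corollary}

\begin{proof}
Apply $\Tot$ to the chain in \ref{formal}, and use \ref{descent}(b).
Boundedness follows from that of $R\Gamma_l(V)$, since $H_l$ is faithful and
exact.
\end{proof}

\begin{nt}
The complex $G$ is the motivic form of the model of Morgan (1978), and $Z_w$ is
a step of Deligne's d\'ecalage (1971, 1.3). The use of Frobenius weights to
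prove formality goes back to Deligne (1980, 5.3). Cirici and Horel (2022, 2026)
prove functorial and multiplicative $l$-adic statements of this kind.
\end{nt}

\section{Sufficiency of the conjectures}

We say that a contravariant functor $V\mapsto RV$ from varieties to $\cD$ is
\emph{computed by resolutions} if it is equipped with isomorphisms
$RV\simeq G(\rho)$ that are natural in $(V,\rho)$.

\begin{theorem}[MR, 5.3]\label{suf}
Under the conjectures of Tate and Beilinson, the following hold.
\begin{enumerate}
\item The category $\cD=D^b(\Mnum)$, with the functor $R$, is a triangulated
motivic category.
\item Its standard $t$-structure is admissible, and no other $t$-structure has
the same heart. The heart has fundamental group $P$, and $\bar R$ respects
Frobenius.
\item The functor $X\mapsto R(hX)$ extends to a functor $V\mapsto RV$ on all
varieties that is computed by resolutions. The extension is unique up to a
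unique isomorphism.
\item For every $l$, including $p$, the $t$-exact functor
$R_l\colon\cD\to\cD_l$ satisfies $R_l(RV)\simeq R\Gamma_l(V)$, naturally in
$V$. In particular, $V\mapsto R_l(RV)$ yields absolute $l$-adic cohomology.
\end{enumerate}
\end{theorem}

\paragraph{Proof of (a).}
We have $\Hom_\cD(\one,R(hX)(j)[i])=\Hom_\cM(\one,h^iX(j))$. For $i\neq2j$ this
vanishes, because the weights differ. For $i=2j$ it is
$CH^j(X)_\Q\simeq K_0(X)^{(j)}$. The identification commutes with
correspondences and sends $1$ to $1$ for a point. It remains to show that
$K_n(X)^{(j)}=0$ for $n\neq0$. As rational and numerical equivalence agree,
(\ref{split}) gives $hX(j)\approx\one^m\oplus M'$ in $\Mrat$. By
\ref{facts}(d), $K_n(\one)=0$, and $\varpi-1$ is both zero and invertible on
$K_n(M')$. Hence $K_n(hX(j))=0$. (This vanishing is the theorem of Geisser
1998, and the argument is in essence his.)\qed

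\paragraph{Proof of (b).}
The functor $\bar R$ is the identity functor of $\Mhom=\Mnum$, and
$H^i(R(hX))=h^iX$ by definition. Tensor products of graded objects add degrees,
and duals reverse them. So the $t$-structure is admissible. A bounded
$t$-structure is determined by its heart, because $\cD^{\le0}$ is generated
under extensions by the objects $M[n]$ with $M$ in the heart and $n\geq0$. The
last assertion is contained in \ref{pure}.\qed

\paragraph{Proof of (c) and (d).}
Let $f\colon V\to V'$ be a morphism, and let $\rho$ and $\rho'$ be resolutions
of $V$ and $V'$. We claim that there is exactly one morphism
$f_{\rho,\rho'}\colon G(\rho')\to G(\rho)$ in $\cD$ such that
\begin{equation}\label{lift}
R_l(f_{\rho,\rho'})=\theta_\rho^{-1}\circ R\Gamma_l(f)\circ\theta_{\rho'}
\qquad\text{for all }l.
\end{equation}
There is at most one, because $R_l$ is faithful. Choose $u$ and $v$ as in
\ref{descent}(a). By \ref{theta}, $R_lG(u)$ is an isomorphism. Hence so is
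$G(u)$, and $G(u)^{-1}\circ G(v)$ satisfies (\ref{lift}). This proves the
claim.

By uniqueness, the morphisms $f_{\rho,\rho'}$ respect composition and
identities, and $f_{\rho,\rho'}=G(g)$ for every $g\colon\rho\to\rho'$ over $f$.
Choose a resolution $\rho_V$ of each $V$, taking the constant one when $V$ is
smooth and projective, and set
\[
RV=G(\rho_V),\qquad Rf=f_{\rho_V,\rho_{V'}}.
\]
This is a functor, and it extends the given one because
$G(X,\emptyset)=R(hX)$. The isomorphisms $\mathrm{id}_{\rho,\rho_V}$ show that
it is computed by resolutions. Any functor computed by resolutions must send
$f$ to $G(u)^{-1}\circ G(v)$, which proves the uniqueness in (c). Statement (d)
is (\ref{lift}).\qed

\begin{remark}
The compatibility with resolutions is not written into statement (c) in MR, but
their extension is defined by it, and the uniqueness they sketch is
independence of the resolution. Some such condition is indispensable. Keeping
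only the part of weight $i$ in each $H^i(RV)$ gives a second extension of
$X\mapsto R(hX)$, which differs from the first on $\mathbb{G}_m$.
\end{remark}

\section{Application to correspondences at the generic point}

MR deduce the next theorem from an argument of Beilinson (2002) and the
generalized Tate conjecture. It too has a direct proof. Let $X$ and $X'$ be
connected smooth projective varieties of dimension $n$, with generic points
$\eta$ and $\eta'$. Then
\[
CH^n(\eta\times\eta')_\Q=\Hom(hX,hX')/J,
\]
where $J$ is spanned by the $n$-dimensional subvarieties of $X\times X'$ that
fail to dominate one of the factors. Let $A(X)=CH^n(\eta\times\eta)_\Q$. Let
$\bar h^nX$ be the image of $h^nX$ in $\varinjlim H^n(RU)$, where $U$ runs over
the dense open subsets of $X$.

Call a simple motive \emph{divisible} if its Frobenius eigenvalues, which are
conjugate to one another, are $q$ times algebraic integers.

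\begin{theorem}[MR, \S6]
The motive $\bar h^nX$ is canonically the sum of the nondivisible simple
summands of $h^nX$, and
\[
CH^n(\eta\times\eta')_\Q\simeq\Hom(\bar h^nX,\bar h^nX').
\]
Consequently $A(X)\simeq\End(\bar h^nX)$ is a finite-dimensional semisimple
algebra, and $A(X)\otimes\Q_l\simeq\End_{\Lambda_l}(H_l(\bar h^nX))$ for every
$l$.
\end{theorem}

\begin{proof}
Suppose that an $n$-dimensional subvariety of $X\times X'$ has image $Z$ of
codimension $r\geq1$ in $X'$, and let $Y\to Z$ be a smooth projective
alteration. A nonzero multiple of the cycle lifts to $X\times Y$. The map
$hX\to hX'$ therefore factors through $hY(-r)$, whose simple summands are
divisible.

Conversely, a divisible $S$ is a summand of some $hY(-1)$, by \ref{honda} and
\ref{pure}. A map $hY(-1)\to hX'$ is a cycle of dimension $n-1$ on
$Y\times X'$, and so it is supported on $Y\times Z$ for some closed
$Z\neq X'$. Hence every composite $hX\to S\to hX'$ is supported on $X\times Z$,
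and the image of every map $S\to hX'$ restricts to zero in the cohomology of
$X'\smallsetminus Z$.

Transposition of correspondences is the duality $S\mapsto S^*=S^\vee(-n)$.
Thus $J$ is the sum of the isotypic parts of $\Hom(hX,hX')$ for which $S$ or
$S^*$ is divisible. Let $S\subset h^iX$ be simple with eigenvalue $\alpha$.
Then $S^*\subset h^{2n-i}X$ has the eigenvalue $q^n/\bar\alpha=\alpha/q^{i-n}$,
which is therefore integral. So $S$ is divisible if $i>n$, and by symmetry
$S^*$ is divisible if $i<n$. If $i=n$, then $S$ and $S^*$ have the same
eigenvalues. It follows that $\Hom(hX,hX')/J=\Hom(tX,tX')$, where $tX$ is the
sum of the nondivisible simple summands of $h^nX$.

It remains to identify $tX$ with $\bar h^nX$. By \ref{suf}(d), we may do this
in $H_l$ for some $l\neq p$. We have seen that the divisible summands vanish on
a sufficiently small $U$. For any $U$, de Jong's theorem gives a pair $(Y,D)$
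and an alteration $Y\to X$ that carries $Y\smallsetminus D$ into $U$. The map
$H^n_l(X)\to H^n_l(Y)$ is injective. By \ref{formal}, the kernel of
$H^n_l(Y)\to H_l^n(Y\smallsetminus D)$ is the image of
$\bigoplus_sH_l^{n-2}(D_s)(-1)$. Hence only divisible summands vanish on $U$.
The last assertions follow from \ref{pure}.
\end{proof}

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Beilinson, A. 2002. Remarks on $n$-motives and correspondences at the
generic point. In \emph{Motives, polylogarithms and Hodge theory}, Part I.
International Press.
\item Cirici, J. and Horel, G. 2022. \'Etale cohomology, purity and formality
with torsion coefficients. \emph{J. Topol.} 15; arXiv:1806.03006.
\item Cirici, J. and Horel, G. 2026. On the $l$-adic homotopy type of
configuration spaces. arXiv:2606.31949.
\item de Jong, A. J. 1996. Smoothness, semi-stability and alterations.
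\emph{Publ. Math. IH\'ES} 83.
\item Deligne, P. 1971. Th\'eorie de Hodge II. \emph{Publ. Math. IH\'ES} 40.
\item Deligne, P. 1974a. La conjecture de Weil I. \emph{Publ. Math. IH\'ES} 43.
\item Deligne, P. 1974b. Th\'eorie de Hodge III. \emph{Publ. Math. IH\'ES} 44.
\item Deligne, P. 1980. La conjecture de Weil II. \emph{Publ. Math. IH\'ES} 52.
\item Deligne, P. 1990. Cat\'egories tannakiennes. In \emph{The Grothendieck
Festschrift}, Vol. II. Birkh\"auser.
\item Geisser, T. 1998. Tate's conjecture, algebraic cycles and rational
$K$-theory in characteristic $p$. \emph{$K$-Theory} 13.
\item Hiller, H. 1981. $\lambda$-rings and algebraic $K$-theory. \emph{J. Pure
Appl. Algebra} 20.
\item Honda, T. 1968. Isogeny classes of abelian varieties over finite fields.
\emph{J. Math. Soc. Japan} 20.
\item Ivorra, F. 2007. R\'ealisation $l$-adique des motifs triangul\'es
g\'eom\'etriques I. \emph{Doc. Math.} 12.
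\item Jannsen, U. 1992. Motives, numerical equivalence, and semi-simplicity.
\emph{Invent. Math.} 107.
\item Jannsen, U. 2010. Weights in arithmetic geometry. \emph{Jpn. J. Math.} 5;
arXiv:1003.0927.
\item Kahn, B. 2005. Algebraic $K$-theory, algebraic cycles and arithmetic
geometry. In \emph{Handbook of $K$-theory}. Springer.
\item Kahn, B., Murre, J., and Pedrini, C. 2007. On the transcendental part of
the motive of a surface. In \emph{Algebraic cycles and motives}, Vol. 2.
Cambridge University Press. (The description of the quotient by $J$ in \S5
follows their treatment of surfaces.)
\item Kahn, B. and Sujatha, R. 2016. Birational motives I: pure birational
motives. \emph{Ann. $K$-Theory} 1; arXiv:0902.4902. (Source for the relation,
used in \S5, between nondominant cycles and maps factoring through a twist.)
\item Katz, N. and Messing, W. 1974. Some consequences of the Riemann
hypothesis for varieties over finite fields. \emph{Invent. Math.} 23.
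\item Kelly, S. 2016. Some observations about motivic tensor triangulated
geometry over a finite field. arXiv:1608.02913.
\item Milne, J. S. 1994. Motives over finite fields. In \emph{Motives}, Proc.
Sympos. Pure Math. 55, Part 1.
\item Milne, J. S. and Ramachandran, N. 2009. Motivic complexes over finite
fields and the ring of correspondences at the generic point. \emph{Pure Appl.
Math. Q.} 5, 1219--1252; arXiv:math/0607483.
\item Milne, J. S. and Ramachandran, N. 2013. Motivic complexes and special
values of zeta functions. arXiv:1311.3166.
\item Mokrane, A. 1993. La suite spectrale des poids en cohomologie de
Hyodo--Kato. \emph{Duke Math. J.} 72.
\item Morgan, J. 1978. The algebraic topology of smooth algebraic varieties.
\emph{Publ. Math. IH\'ES} 48.
\item Nakkajima, Y. 2005. $p$-adic weight spectral sequences of log varieties.
\emph{J. Math. Sci. Univ. Tokyo} 12, 513--661.
\item Nakkajima, Y. 2012. Weight filtration and slope filtration on the rigid
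cohomology of a variety in characteristic $p>0$. \emph{M\'em. Soc. Math. Fr.}
130--131.
\item Quillen, D. 1972. On the cohomology and $K$-theory of the general linear
groups over a finite field. \emph{Ann. of Math.} 96.
\item Saint-Donat, B. 1972. Techniques de descente cohomologique. SGA 4,
Expos\'e V\textsuperscript{bis}. Lecture Notes in Math. 270.
\item Soul\'e, C. 1984. Groupes de Chow et $K$-th\'eorie de vari\'et\'es sur un
corps fini. \emph{Math. Ann.} 268.
\item Soul\'e, C. 1985. Op\'erations en $K$-th\'eorie alg\'ebrique.
\emph{Canad. J. Math.} 37.
\item Tsuzuki, N. 2003. Cohomological descent of rigid cohomology for proper
coverings. \emph{Invent. Math.} 151.
\end{list}
\end{small}

\end{document}
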